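\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\asi}{$a$-Si}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gn}{\mathcal{G}^{\mathrm{near}}}
\newcommand{\Gf}{\mathcal{G}^{\mathrm{far}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Prediction of Densities of Amorphous Materials without $1/N$ Errors: The Laminate Quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A melt-quench scheme is proposed that removes the leading finite-size error from the predicted density of an amorphous material.
Several periodic cells of $N$ atoms are cooled together. They share two lattice vectors, and each has a free third vector.
We analyze the scheme for a general coarse-grained glass former, assumed to be local, statistically isotropic, and in mechanical equilibrium. Its kinetics may be nonlinear and far from thermal equilibrium.
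Within this class we prove that the systematic error of the density is at most of order $N^{-2}$, up to logarithms, for sufficiently many cells.
Solvable examples show that the error is of order $1/N$ for isotropic, orthorhombic, and fully flexible barostats, and of order unity when the averaged energy of fixed-volume samples is minimized.
The Gaussian distribution of sample energies, assumed in earlier work, is derived as a limit law.
The scheme needs only one cell size and no prior knowledge of the elastic constants.
\end{abstract}
\maketitle

An atomistic model of an amorphous solid is only as reliable as the density at which it is built, because coordination defects and elastic moduli both depend on that choice.
Density functional theory (DFT) gives the density of a crystal from a single unit cell.
A glass must instead be prepared, usually by cooling a melt, in a periodic cell that rarely holds more than a few hundred atoms.
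Repeating the quench reduces the statistical scatter but leaves the systematic error caused by the cell.
In this letter, we show that a different constraint on the lattice vectors lowers this error from $1/N$ to $1/N^2$, up to logarithms, where $N$ is the number of atoms per cell.

Amorphous silicon (\asi) shows what accuracy is required: its measured volume exceeds that of the crystal by only 1.7--1.9\,\% \cite{custer}.
Furukawa and Matsushita \cite{fm} quenched 54-atom cells at six fixed volumes, assumed Gaussian-distributed energies, and minimized the averaged energy. They obtained a volume excess of 4.2\,\% and a bulk modulus of 61 GPa.
Machine-learned potentials have since allowed much larger and slower quenches \cite{deringer,zongo}, but their validation still rests on small DFT cells.
A recent benchmark \cite{li} takes DFT reference densities from 96-atom quenches with the Parrinello-Rahman barostat \cite{pr}. For universal potentials, it recommends a fixed-volume quench followed by relaxation of the cell.

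Throughout, the target is the density of a macroscopic sample cooled at constant pressure with a given schedule.
The first difficulty is that fixed-volume samples do not determine it, however large they are.
An elementary Gaussian landscape, in the spirit of Refs.~\cite{lanave,shell}, shows why.
Let $\epsilon$ be the dilation of the cell and $\theta$ the dilation at which a sample is free of stress. Take the cold energy and the free energy at the freezing point to be
\begin{equation}
e=\frac{B}{2}(\epsilon-\theta)^2-P_0\theta,\qquad
f=e+\frac{\theta^2}{2\eta}-P_T\epsilon .
\end{equation}
Here $B$ is the bulk modulus, $P_0$ is a constant, $\theta^2/2\eta$ is an entropic cost, and $P_T$ is the thermal pressure.
Cooling at zero pressure minimizes $f$ over both variables and then freezes $\theta$, so the cold glass has
\begin{equation}
\epsilon_{\mathrm{true}}=\eta(P_0+P_T).
\end{equation}
Cooling at fixed $\epsilon$ freezes $\theta=\eta(B\epsilon+P_0)/(1+B\eta)$.
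Substitution into $e$ gives a parabola whose minimum and curvature are
\begin{equation}
\epsilon_{\mathrm{fit}}=\eta P_0(2+B\eta),\qquad
B_{\mathrm{fit}}=\frac{B}{(1+B\eta)^2}.
\label{eq:fit}
\end{equation}
Both are biased by amounts independent of $N$.
Moreover, the fixed-volume samples do not depend on $P_T$. No rule based on them alone, including a search for zero stress or a final relaxation of the cell, can therefore return $\epsilon_{\mathrm{true}}$ for all materials.

The effect can be as large as the discrepancy found for \asi.
For $P_T=0$, Eq.~(\ref{eq:fit}) gives $\epsilon_{\mathrm{fit}}/\epsilon_{\mathrm{true}}=1+\sqrt{B/B_{\mathrm{fit}}}$. With $B\simeq77$ GPa \cite{zongo}, this converts 4.2\,\% into 2.0\,\%.
That number is only an illustration: it places $\theta=0$ at the crystal, neglects $P_T$, and takes the freezing point to be independent of volume.

A barostat removes this bias and exposes a second difficulty.
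In a large sample, each wave vector $k$ of direction $n$ carries three displacement modes, whose gradients fill the space
\begin{equation}
S(n)=\{b\otimes n:\ b\in\mathbb{R}^3\}.
\end{equation}
Two have the shear stiffness $G$, and one has the longitudinal stiffness $M=B+4G/3$.
A periodic cell reproduces these modes at every allowed $k\neq0$, but at $k=0$ it has whatever the barostat supplies.
An isotropic barostat \cite{andersen} supplies one mode, of stiffness $B$, and a fully flexible one supplies six.
Since each wave vector has weight $1/N$, an error of that order follows.

This mechanism is well known \cite{lpv,larkin}.
In linear homogenization, Clozeau \textit{et al.} \cite{cjox} characterized the leading bias of periodic cells and argued that it generically survives in isotropic media.
Related errors are reduced in electronic Monte Carlo calculations by estimating the missing term \cite{chiesa}, and in lattice electrodynamics by reweighting neighboring modes \cite{davoudi,qedr}.
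In a quench, however, the missing term depends on the whole unknown history of the viscoelastic response.

We let the simulation generate that term itself.
In an isotropic material, all directions $n$ contribute equally to a scalar such as the density.
It should then suffice to give the cell the modes $S(n)$ of one direction, and $S(e_z)$ is exactly the set of deformations that move only the third lattice vector.
The other two vectors must follow the average expansion without fluctuating from sample to sample. This leads to the following procedure.

\begin{enumerate}
\item Prepare $K$ cells of $N$ atoms. Cell $r$ has lattice vectors $(a,0,0)$, $(0,a,0)$, and $\mathbf{c}_r$, with $a$ common to all cells.
\item Let the atoms, the vectors $\mathbf{c}_r$, and $a$ move under the enthalpy $H=\sum_r(U_r+PV_r)$. Here $U_r$ is the energy of cell $r$, $V_r=a^2c_{r,z}$, and $P$ is the pressure.
\item Melt and cool all cells with the same schedule and independent thermal noise, and finally relax $H$.
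\item Take the density to be $NK/\sum_rV_r$.
\end{enumerate}

We call this the laminate quench, because the cells have equal in-plane strain and equal normal traction, like the layers of a laminate \cite{milton}.
Its closest relatives are the constant-normal-pressure ensemble for interfaces \cite{feller} and the mixed electrostatic boundary conditions for polar liquids \cite{sprik}.
The cells communicate only through $a$.
The in-plane components of $\mathbf{c}_r$ matter only modulo $a$, so free shear does not make a cell degenerate in the melt.

The lattice vectors should be treated like the internal displacements. They should be thermostatted and fast compared with structural relaxation, with a measure that is flat in $\mathbf{c}_r$ and in the $N-1$ relative Cartesian positions.
The measure matters because an extra factor $V_r$ shifts the pressure at order $1/N$.
For an ideal gas, our choice gives the weight $V^{N-1}e^{-PV/k_BT}dV$ and hence the exact $\av{V}=Nk_BT/P$.

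To establish the accuracy of the scheme, we use a general coarse-grained description, as is customary for finite-volume effects in field theory \cite{luscher}.
Each cell is a periodic reference cube of side $L$, in units where $L^3=N$. The $K$ cubes together form the \textit{stack}.
A \textit{quench} is a finite sequence of random tensor fields $X_1,X_2,\dots$ on the stack. Each is produced by one of three rules, whose ingredients do not depend on $N$ or $K$ and are covariant under rotations of $\mathbb{R}^3$.

(A) \textit{Noise.} $X_j$ is a centered Gaussian field, independent of earlier noise and between cells. Its covariance is the periodization of a smooth, compactly supported function.

(B) \textit{Local response.} $X_j(x)=f_j(X_1(x),\dots,X_{j-1}(x))$, where $f_j$ is smooth, and it and each of its derivatives grow at most polynomially. Alternatively, $X_j$ is the convolution of an earlier field, within each cell, with a smooth, compactly supported kernel.

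(C) \textit{Mechanical equilibration.} Given an earlier rank-two field $\tau$, the new field $X_j=\GG\tau$ is the displacement gradient $h$ that minimizes
\begin{equation}
\sum_r\int\Big[\tfrac12\,h:\CC:h-(\varphi*\tau):h\Big]d^3x .
\label{eq:equil}
\end{equation}
Here $\CC$ is an isotropic stiffness with moduli $B,G>0$, which may change from step to step. The atomic-scale cutoff $\varphi$ is smooth, radial, compactly supported, and of unit integral.
In cell $r$, $h$ is the gradient of a periodic displacement plus a constant matrix in $\alpha I+S$, with $\alpha$ free but common to all cells.

The linear space $S$ specifies the barostat. We require that $S_0=S+\mathbb{R}I$ contain no nonzero antisymmetric matrix.
The laminate quench has $S=S(e_z)$. A conventional barostat lets each cell dilate on its own, so that $I\in S$. At fixed volume the constant matrices are set to zero.

These rules admit any finite number of time steps and of structural variables, with stress-dependent rates and any temperature schedule.
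Flow, thermal expansion, pressure, and nonlinear or heterogeneous elasticity enter through $\tau$, as in elastoplastic models and iterative elastic solvers \cite{nicolas,ms}.
Rule (C) expresses that sound crosses a nanometer cell in about 0.1 ps, whereas cooling takes tens of picoseconds or more.
The deformation gradient $F$ is $I$ plus a sum of fields $h$. The volume per atom $v$ is the stack average of the scalar field $\det F$.

Our main result is the following. Both theorems are proved in the Supplemental Material.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let $\psi$ be a scalar field of a quench and $\Psi$ its stack average. There are a number $\psi_\infty$, independent of $S$, and constants $A,\nu,A_m,\nu_m$ such that the following hold for all large $N$ and all $K\ge1$.}

\textit{(a) For any barostat, $|\av{\Psi}-\psi_\infty|\le A(\ln N)^\nu/N$.}

\textit{(b) For the laminate quench,}
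\begin{equation}
|\av{\Psi}-\psi_\infty|\le A(\ln N)^\nu\left(\frac{1}{N^2}+\frac{1}{NK}\right).
\label{eq:main}
\end{equation}

\textit{(c) For any barostat, and also at fixed volume, the cumulants of order $m\ge2$ obey}
\begin{equation}
|\kappa_m(\Psi)|\le A_m(\ln N)^{\nu_m}(NK)^{1-m}.
\label{eq:cum}
\end{equation}

Part (a) identifies $\psi_\infty$ with the macroscopic limit of an ordinary isobaric quench.
Part (b) covers the density, the energy, and defect concentrations at once. It assumes neither weak nonlinearity nor a fictive temperature.
The conventional barostats cannot match it.

\medskip
\noindent\textbf{Theorem 2.} \textit{There are a quench and a constant $A'>0$ such that $\av{v}-v_\infty\ge A'/N$ for every barostat with $I\in S$, every $K$, and all large $N$.}
\medskip

In this example, thermal strain fluctuations at the freezing point leave a permanent swelling.
The same calculation gives two conditions that any barostat free of $1/N$ errors must satisfy.
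It must have $\dim S=3$, and the dilation $J_S$ per unit hydrostatic stress of a cell restricted to $S$ must equal $1/M$.
Table~\ref{tab:main} compares the schemes. The orthorhombic barostat has the right number of modes but the wrong compliance.

\begin{table}[tb]
\caption{Systematic error of the density. The first five rows are attained in solvable examples. The last is an upper bound for every quench, up to logarithms, when $K\ge N$.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $\dim S$ & $J_S$ & Error\\
\hline
Fixed volume, energy minimum \cite{fm} & -- & -- & $1$\\
Fixed volume, then relaxed \cite{li} & -- & -- & $1$\\
Isotropic barostat \cite{andersen} & 1 & $1/B$ & $1/N$\\
Orthorhombic barostat & 3 & $1/B$ & $1/N$\\
Fully flexible barostat \cite{pr} & 6 & $1/B$ & $1/N$\\
Laminate quench (this work) & 3 & $1/M$ & $1/N^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

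The bounds also indicate the computational gain.
Up to logarithms, the root-mean-square error of the laminate quench is at most of order $N^{-2}+(NK)^{-1/2}$. The term $1/NK$ in Eq.~(\ref{eq:main}) is below this statistical scale for every $K$.
An accuracy $\Delta$ is thus reached with $N\sim\Delta^{-1/2}$, where a conventional quench can require $N\sim\Delta^{-1}$ or an extrapolation over several sizes.
With $NK\sim\Delta^{-2}$ and cubic-scaling DFT, the cost $KN^3$ of a single-size calculation falls from $\Delta^{-4}$ to $\Delta^{-3}$.

Equation~(\ref{eq:cum}) also bears on the assumption of Ref.~\cite{fm}.
Let $\Psi$ be the energy per atom of one fixed-volume sample, and suppose that $N\kappa_2(\Psi)$ stays away from zero.
All standardized cumulants of order $m\ge3$ then vanish as $N\to\infty$, so the distribution becomes Gaussian.
The assumption is therefore justified in this class, and the bias in Eq.~(\ref{eq:fit}) comes from the minimization criterion.

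Finally, we state the limits of these results.
The theorems concern rules (A)--(C). That a given DFT trajectory follows such rules at long wavelengths is a physical assumption, and we report no simulation.
The constants depend on the quench, including its number of steps, so the proof does not say at which $N$ the asymptotic behavior sets in for \asi.
Errors due to the functional, Brillouin-zone sampling, and the cooling rate are unaffected.
Unscreened electrostatics and a strictly fixed composition in mixtures bring zero modes of their own, which are not treated here.

In summary, we have introduced a quench in which periodic cells share two lattice vectors and keep the third free.
The free vector supplies the three long-wavelength modes that a periodic cell lacks.
For local, isotropic glass formers in mechanical equilibrium, this removes the entire $1/N$ error of the density and of all other scalar averages covered by Theorem 1.
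The change involves only the barostat, so it can be combined with any first-principles or machine-learned force calculation that provides the stress.

\section*{Supplemental Material}

Fix a small $\delta>0$, depending only on the quench, and a length $R$ with $\delta L/2\le R\le\delta L$. The side $L$ may be any large real number.
We write $X\lesssim Y$ if $|X|\le A(\ln L)^\nu Y$ uniformly in $L$, $K$, $R$, and position.
For random $X$, this means $\av{|X|^m}^{1/m}\lesssim Y$ for each $m$. Constants $A$ may change from line to line.

\subsection*{Splitting of the elastic kernel}

Let $\Gamma_S\tau$ be the minimizer of $\frac12h:\CC:h-\tau:h$ over $h\in S$.
The operator $\Gamma_S$ is symmetric, and $\Gamma_S\CC$ is a projection onto $S$.
Since $\CC I=3BI$ and $I\in S_0$,
\begin{equation}
\Gamma_{S_0}I=I/(3B).
\tag{S1}
\end{equation}
For a unit vector $n$ and $h=b\otimes n$, one has $h:\CC:h=G|b|^2+(M-G)(b\cdot n)^2$. Hence $\Gamma(n)\equiv\Gamma_{S(n)}$ is
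\begin{equation}
\Gamma(n)\tau=\Big[\frac{\tau n}{G}+\Big(\frac1M-\frac1G\Big)(n\cdot\tau n)\,n\Big]\otimes n .
\tag{S2}
\end{equation}
Treat the cell label as a coordinate in $\mathbb{Z}_K$, with Fourier variable $q$.
The constant matrices in rule (C) have their mean in $S_0$ and their deviations from the mean in $S$.
Minimizing Eq.~(\ref{eq:equil}) mode by mode shows that $\GG$ is a convolution on the stack, with symbol
\begin{equation}
\hat\GG(k,q)=
\begin{cases}
\hat\varphi(k)\,\Gamma(k/|k|) & k\ne0,\\
\Gamma_S & k=0,\ q\neq0,\\
\Gamma_{S_0} & k=0,\ q=0 .
\end{cases}
\tag{S3}
\end{equation}
At fixed volume the last two entries are zero.

Let $\chi_0$ be the Fourier transform of a smooth radial function of unit integral supported in $|x|\le1/3$. Put $\chi=1-(1-\chi_0)^3$.
Write $\GG=\Gn+\Gf$, where $\Gf$ has the symbol $\chi(Rk)\hat\GG(k,q)$.

The near symbol vanishes at $k=0$. Thus $\Gn$ acts within each cell, does not involve $S$, and is the periodization of a covariant kernel on $\mathbb{R}^3$. This kernel has three properties.

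First, it vanishes for $|x|>2R$.
By Eq.~(S2), $\Gamma(k/|k|)=Q(k)/|k|^4$ with $Q$ a polynomial, so the near symbol is
\[
\hat\varphi(k)\,Q(k)\,[1-\chi_0(Rk)]\left[\frac{1-\chi_0(Rk)}{|k|^2}\right]^2 .
\]
The last bracket is the transform of the potential of a point charge neutralized by a spherical cloud. By Newton's theorem this potential vanishes beyond $R/3$. The radii of supports add under convolution, which gives the claim for large $L$.

Second, the kernel is uniformly bounded, because $\hat\varphi$ is integrable.

Third, its absolute integral is $O(\ln R)$.
Derivatives of order $d$ of the symbol are bounded by $A_d|k|^{-d}\min\{1,(R|k|)^6,|k|^{-1}\}$.
Cut the symbol smoothly into shells $|k|\sim2^j$. After rescaling and four integrations by parts, shell $j$ contributes at most $A\min\{1,(2^jR)^6,2^{-j}\}$. The sum over $j\in\mathbb{Z}$ is $O(\ln R)$.

For the far part, the rapid decay of $\chi$ and $R\ge\delta L/2$ give
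\begin{equation}
\sum_k|\hat\GG^{\mathrm{far}}(k,q)|\le A\quad\text{for every }q .
\tag{S4}
\end{equation}
The symbol depends on $q$ only through its value at $(0,0)$. Its kernel is therefore at most $A/N$ within a cell and $A/(NK)$ between different cells.

Consequently, all kernels and noise covariances of the quench, including $\Gn$ and $\Gf$, are dominated by one even function $w(x-y)$ on the stack with
\begin{equation}
w\le A,\qquad \int w\lesssim1 .
\tag{S5}
\end{equation}

\subsection*{The truncated quench and cumulant bounds}

Define the \textit{truncated quench} $X^0$ by replacing each step $X_j=\GG X_i$ with $X^0_j=\Gn X^0_i+\Gf\av{X^0_i}$.
Using the same noise, define $X^\lambda$ for $0\le\lambda\le1$ by replacing that step with
\begin{equation}
\begin{split}
X_j^\lambda&=\GG X_i^\lambda-(1-\lambda)\zeta_j,\\
\zeta_j&=\Gf\big(X^0_i-\av{X^0_i}\big).
\end{split}
\tag{S6}
\end{equation}
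This is the truncated quench at $\lambda=0$ and the original one at $\lambda=1$.
By Eq.~(S5), the inequalities of Minkowski and H\"older, and induction on $j$, we have $X_j^\lambda\lesssim1$ uniformly in $\lambda$.

The truncated quench can also be defined on $\mathbb{R}^3$, with $\av{X_i^0}/(3B)$ in place of $\Gf\av{X_i^0}$. There it is statistically homogeneous and isotropic.
We claim that $X^0_j(x)$ is the same function of the noise within a distance $O(R)$ of $x$ on the stack as on $\mathbb{R}^3$.
Here and below, $O(R)$ denotes one of finitely many multiples of $R$ fixed by the quench. We choose $\delta$ so that all of them are less than $L/10$.

The claim follows by induction. If it holds for the input $X_i^0$ of a step (C), then $\av{X_i^0}$ equals its value on $\mathbb{R}^3$. This value is an invariant rank-two tensor, hence a multiple of $I$, and Eq.~(S1) shows that the two definitions agree. The other steps are immediate.

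A \textit{local field} is a smooth function of $X_1(x),X_2(x),\dots$ with the growth properties of rule (B).

\medskip
\noindent\textbf{Lemma.} \textit{In the original or the truncated quench, the joint cumulant of local fields $Y_1(x_1),\dots,Y_m(x_m)$ is $\lesssim$ a finite sum of graph integrals. Each graph is connected and has a factor $w$ on every edge. Its vertices are $x_1,\dots,x_m$ and further points integrated over the stack.}
\medskip

\noindent\textit{Proof.}
We use the tree formula of Refs.~\cite{bk,ar}. For smooth functions of a Gaussian vector $\xi$ with covariance $\Sigma$, whose derivatives grow at most polynomially,
\begin{multline*}
\kappa(Y_1,\dots,Y_m)=\sum_{\mathcal T}\int_{[0,1]^{m-1}}ds\\
\times\Big\langle\prod_{(ab)\in\mathcal T}\big(\partial_{\xi^a}\cdot\Sigma\,\partial_{\xi^b}\big)\prod_{a}Y_a(\xi^a)\Big\rangle_{\mathcal T,s}.
\end{multline*}
The sum runs over trees on $\{1,\dots,m\}$, with one parameter $s$ per edge. The copies $\xi^a$ are jointly Gaussian, and each has the law of $\xi$. The covariance of $\xi^a$ and $\xi^b$ is $\Sigma$ times the least $s$ on the path from $a$ to $b$.
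The formula extends to our smooth fields on approximating the convolutions by Riemann sums.

By the chain rule, any noise derivative of $Y_a(x_a)$ is a finite sum of integrals over trees rooted at $x_a$. The edges carry kernels, the vertices carry local fields, and each noise variation is evaluated at a vertex.
Each factor $\Sigma$ joins two such trees by an edge bounded by $w$. Since $\mathcal T$ is connected, so is the resulting graph.
The expectation of the product of vertex factors is $\lesssim1$ by H\"older's inequality. \hfill$\square$
\medskip

In a connected graph, keep a spanning tree and bound the other edges by $A$. Integrating from the leaves with Eq.~(S5) gives
\begin{equation}
\int\big|\kappa\big(Y_1(x_1),\dots,Y_m(x_m)\big)\big|\,dx_2\cdots dx_m\lesssim1 .
\tag{S7}
\end{equation}
The stack has volume $NK$, so $\kappa_m(\Psi)\lesssim(NK)^{1-m}$.
This argument uses only Eq.~(S5) and thus also applies at fixed volume. It proves Theorem 1(c).

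Next, consider an $m$th cumulant of components of $\zeta_j(x)$. It contains $m$ far kernels. Bound $m-1$ of them by $A/N$, apply Eq.~(S7), and integrate the last one. The result is $\lesssim N^{1-m}$.
Since $\av{\zeta_j}=0$, the expansion of even moments in cumulants gives
\begin{equation}
\zeta_j\lesssim N^{-1/2}.
\tag{S8}
\end{equation}

\subsection*{Proof of Theorem 1(a) and (b)}

By Eq.~(S6) and the chain rule, $\partial_\lambda^d\psi^\lambda(x)$ is a finite sum of integrals over trees rooted at $x$.
The edges carry kernels, the vertices carry derivatives of the $f_j$, and there are exactly $d$ factors $\zeta$.
Equations~(S5) and (S8) give $\partial_\lambda^d\psi^\lambda\lesssim N^{-d/2}$.
Translation invariance on the stack and Taylor's theorem then yield
\begin{equation}
\av{\Psi}-\sum_{d=0}^3\frac{1}{d!}\av{\partial_\lambda^d\psi^\lambda(x)}\Big|_{\lambda=0}\lesssim N^{-2}.
\tag{S9}
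\end{equation}

In each retained term, insert the definition of $\zeta$ and split every $\GG$ into its near and far parts.
All random factors are now local fields of the truncated quench. Expand the expectation of their product in joint cumulants.
This produces finitely many connected diagrams.
When its far edges are deleted, a diagram falls into \textit{clusters}, held together by cumulants, near kernels, and kernels of rule (B).

A cumulant vanishes when its arguments split into two independent groups.
A cluster therefore vanishes unless all its vertices lie in one cell, within $O(R)$ of each other.
It is thus the periodization of its counterpart on $\mathbb{R}^3$. That counterpart is translation invariant and covariant, and it depends on $R$ but not on $L$, $K$, or $S$.
By the Lemma and the spanning-tree bound, its absolute integral with one vertex fixed is $\lesssim1$. Its Fourier transform $\hat D$ is therefore $\lesssim1$ and independent of $q$.

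Regard the clusters as the vertices of a graph whose edges are the far edges. Let $\ell$ be the number of independent loops of this graph. The value of the diagram is
\begin{equation}
\frac{1}{(NK)^\ell}\sum_{\{k_e,q_e\}}\ \prod_{e}\hat\GG^{\mathrm{far}}(k_e,q_e)\prod_{\mathrm{clusters}}\hat D .
\tag{S10}
\end{equation}
All tensor indices are contracted, and $(k,q)$ is conserved at each cluster. There are three cases.

\textit{Case $\ell\ge2$.} Choose a spanning tree. The $\ell$ edges outside it carry the free summation variables, and each sum is at most $AK$ by Eq.~(S4). The diagram is $\lesssim N^{-\ell}\le N^{-2}$.

\textit{Case $\ell=0$.} Every far edge carries $(0,0)$.
A cluster attached by a single far edge is then an invariant rank-two tensor, that is, a multiple of $I$.
By Eq.~(S1) and the symmetry of $\Gamma_{S_0}$, the edge multiplies it by $1/(3B)$.
Absorb the result into the neighboring cluster, which remains covariant, and repeat.
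The final number does not depend on $L$, $K$, or $S$ at given $R$.

\textit{Case $\ell=1$.} Edges off the loop carry $(0,0)$ and are removed as in the previous case. This leaves a ring around which a single $(k,q)$ flows.
For $k\ne0$, the summand is a full contraction of covariant tensors defined for all $k\in\mathbb{R}^3\setminus\{0\}$. It is therefore a function $u(|k|)$, independent of $q$, $L$, $K$, and $S$.

Extend $u(t)$ to all real $t$, including $t=0$, by setting $k=te_z$ and using $\Gamma(e_z)$ on every edge of the ring.
Rotation invariance and $\Gamma(-e_z)=\Gamma(e_z)$ show that $u$ is even.
Each $t$-dependent factor is the Fourier transform, restricted to a line, of a finite measure supported within $O(R)$ of the origin. The factor $\hat\varphi$ decays rapidly.
Hence $u$ is the one-dimensional transform of a smooth even function $\check u$ supported within $O(R)$ of the origin.
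Angular integration gives
\[
\int\frac{d^3k}{(2\pi)^3}\,u(|k|)\,e^{ik\cdot x}=-\frac{\check u'(|x|)}{2\pi|x|},
\]
which vanishes for $|x|\ge L$.
Poisson summation then yields the exact identity
\begin{equation}
\frac1N\sum_{k\in(2\pi/L)\mathbb{Z}^3}u(|k|)=\int\frac{d^3k}{(2\pi)^3}\,u(|k|).
\tag{S11}
\end{equation}

The sum in Eq.~(S11) contains $u(0)$. The diagram contains instead the values $u_S$ and $u_{S_0}$ of the ring at $k=0$, with $\Gamma_S$ or $\Gamma_{S_0}$ on every edge. Their weights are $(K-1)/K$ and $1/K$.
The diagram therefore equals
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,u(|k|)+\frac{u_S-u(0)}{N}+\frac{u_{S_0}-u_S}{NK},
\tag{S12}
\end{equation}
with both numerators $\lesssim1$.
For the laminate quench, $\Gamma_S=\Gamma(e_z)$ at every step, whatever the moduli. Thus $u_S=u(0)$, and the middle term vanishes.

Let $W(R)$ collect the $\ell=0$ diagrams and the integrals in Eq.~(S12). It does not depend on $L$, $K$, or $S$. We have shown that
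\begin{equation}
\av{\Psi}-W(R)\lesssim
\begin{cases}
N^{-1} & \text{any }S,\\
N^{-2}+(NK)^{-1} & S=S(e_z).
\end{cases}
\tag{S13}
\end{equation}
For $R\le R'\le2R$, apply the second line to both $R$ and $R'$, with $L=R'/\delta$ and $K\ge N$. This gives $|W(R)-W(R')|\le A(\ln R)^\nu R^{-6}$.
Summation over $R,2R,4R,\dots$ shows that $W(R)$ has a limit $\psi_\infty$ and that $W(R)-\psi_\infty\lesssim N^{-2}$.
Together with Eq.~(S13), this proves (a) and (b). \hfill$\square$

\subsection*{Proof of Theorem 2}

Let $\tau$ be a noise with spectrum $T\hat\varphi^2\CC$, where $T>0$, and put $h=\GG\tau$.
Since $\Gamma_S\CC\Gamma_S=\Gamma_S$, the modes of $h$ obey equipartition up to the cutoff:
\[
\av{h\otimes h}=\frac TN\Big[\Gamma_S+\sum_{k\ne0}\hat\varphi(k)^4\,\Gamma(k/|k|)\Big].
\]
This holds for every $K$ if $I\in S$, and in the limit $K\to\infty$ otherwise.
For large $L$, Poisson summation shows that $s_0=N^{-1}\sum_k\hat\varphi(k)^4$ does not depend on $L$.
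We have $\tr(\CC\Gamma_S)=\dim S$ and, by Eq.~(S2), $I:\Gamma(n):I=1/M$. With $J_S=I:\Gamma_S:I$, it follows that
\begin{equation}
\begin{split}
\av{h:\CC:h}&=3Ts_0+\frac TN(\dim S-3),\\
\av{(\tr h)^2}&=\frac{Ts_0}{M}+\frac TN\Big(J_S-\frac1M\Big).
\end{split}
\tag{S14}
\end{equation}
These give the two necessary conditions stated in the main text.

Now let $I\in S$, so that $J_S=1/B$ by Eq.~(S1).
Freeze in the swelling $\theta=g(\tr h)^2$ with $g>0$, and let the cold state be $F=I+\GG(B\theta I)$.
A cell in which $\theta$ has the average $\bar\theta\ge0$ has the volume per atom $(1+\bar\theta/3)^3$.
The second and third cumulants of $\bar\theta$ tend to zero by Theorem 1(c). Hence $v_\infty=\mu^3$, where $\mu=1+gTs_0/(3M)\ge1$.
By convexity of the cube on the positive axis,
\[
\av{v}\ge\Big(1+\frac{\av{\theta}}{3}\Big)^3\ge v_\infty+\frac{gT}{N}\Big(\frac1B-\frac1M\Big).
\]
The last term is positive because $M>B$. \hfill$\square$

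\end{document}
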